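\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ubox}{\overline{\dim}_B\,}

\title[Exceptional thresholds of piecewise contractions]{Piecewise contractions are asymptotically periodic \\ off a zero-dimensional set of thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_1,\ldots,\phi_n$ be Lipschitz contractions of a complete metric space $X$ and let $h_1,\ldots,h_p:X\to\R$ be H\"older functions. We consider the maps $f:X\to X$ that apply at each point $x$ one of the contractions, selected according to the signs of $h_1(x)-t_1,\ldots,h_p(x)-t_p$. We prove that there is a set $Z\subseteq\R$ of packing dimension zero such that, whenever the thresholds $t_1,\ldots,t_p$ avoid $Z$, finitely many stable periodic orbits attract all the orbits of $f$. No injectivity, smoothness or entropy assumption is made. For piecewise contractions of $n$ intervals with arbitrary Lipschitz branches, it follows that the exceptional partitions form a set of Hausdorff and packing dimension exactly $n-2$. The method also covers analytic families, among them the outer billiards with contraction about any fixed convex polygon.
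\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a nonempty complete metric space, $0<\kappa<1$, and let $\phi_1,\ldots,\phi_n:X\to X$ be $\kappa$-Lipschitz maps. A map $f:X\to X$ is a {\it piecewise contraction $($PC$)$ with branches} $\phi_1,\ldots,\phi_n$ if it comes with a partition $X_1,\ldots,X_n$ of $X$, some of whose pieces may be empty, such that $f=\phi_i$ on $X_i$. Its {\it singular set} is $S(f)=\bigcup_{i=1}^n\partial X_i$.

Such maps describe dissipative systems that switch between finitely many regimes when some observed quantities cross given thresholds. Switched server systems \cite{CSR} and outer billiards with contraction \cite{Ga1} are two instances, and many others are listed in \cite{GP}.

In \cite{NPR1}, Nogueira, Pires and Rosales proved that a PC of the interval whose branches are $C^2$-diffeomorphisms with disjoint images is asymptotically periodic for almost every position of its discontinuities. We recall the terminology. Let $\omega(x)=\bigcap_{m\ge0}\overline{\{f^k(x)\mid k\ge m\}}$. The map $f$ is {\it asymptotically periodic} if it has periodic orbits $\gamma_1,\ldots,\gamma_r$ such that every $\omega(x)$, $x\in X$, is one of them. A periodic orbit is {\it stable} if it is disjoint from $S(f)$. When $\gamma_1,\ldots,\gamma_r$ are all stable, we call $f$ {\it stably asymptotically periodic}.

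Our main result strengthens the theorem of \cite{NPR1} in two directions. The interval is replaced by any complete metric space, with no condition on the branches other than contraction. At the same time, the null set of excluded positions is replaced by a set of packing dimension zero. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions.

\begin{theorem}\label{main1}
Let $\phi_1,\ldots,\phi_n$ be Lipschitz contractions of a complete metric space $X$ and let $h_1,\ldots,h_p:X\to\R$ be H\"older continuous on bounded sets. There is a set $Z\subseteq\R$ with $\dim_PZ=0$ such that, for all $t_1,\ldots,t_p\in\R\setminus Z$, every PC $f$ with branches $\phi_1,\ldots,\phi_n$ that satisfies
\begin{equation}\label{level}
S(f)\subseteq h_1^{-1}(t_1)\cup\cdots\cup h_p^{-1}(t_p)
\end{equation}
is stably asymptotically periodic.
\end{theorem}

Condition \eqref{level} holds whenever the branch used at $x$ is a function of the signs of the numbers $h_j(x)-t_j$. In Euclidean space, for instance, the pieces may be cut out by hyperplanes with given normals or by spheres with given centres. For every such family, the exceptional vectors $(t_1,\ldots,t_p)$ form a set of packing dimension at most $p-1$.

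On the interval we can be more precise. Let $n\ge2$ and let $\phi_1,\ldots,\phi_n:[0,1]\to(0,1)$ be Lipschitz contractions. Put $x_0=0$, $x_n=1$ and
$$\Omega=\{(x_1,\ldots,x_{n-1})\mid 0<x_1<\cdots<x_{n-1}<1\}.$$
A point of $\Omega$ determines $2^{n-1}$ partitions of $[0,1)$ into intervals $I_i$ with endpoints $x_{i-1}$ and $x_i$. We write $f_{x_1,\ldots,x_{n-1}}$ for any of the corresponding maps, equal to $\phi_i$ on $I_i$. Let $E$ be the set of points of $\Omega$ for which at least one of these maps is not stably asymptotically periodic.

\begin{theorem}\label{main2}
There is a set $Z\subseteq\R$ with $\dim_PZ=0$ such that, if $x_1,\ldots,x_{n-1}\notin Z$, then every $f_{x_1,\ldots,x_{n-1}}$ is stably asymptotically periodic and has at most $n$ periodic orbits. Moreover, $E$ is nonempty and
$$\dim_HE=\dim_PE=n-2.$$
\end{theorem}

Three results obtained after \cite{NPR1} are closely related to ours. Nogueira, Pires and Rosales (\cite{NPR2}, \cite[Theorem 1.4]{NPR3}) extended their theorem, including the bound $n$, to arbitrary Lipschitz branches on the interval, with $Z$ a null set. Gaiv\~ao \cite[Theorem B]{Ga2} proved that, for injective branches on $\R$, the translations $(x_1+\delta,\ldots,x_{n-1}+\delta)$ of a given partition yield asymptotically periodic maps for all $\delta$ outside a set of Hausdorff dimension zero. He remarks that his argument allows finitely many local extrema but does not reach general Lipschitz branches. In higher dimension, Gaiv\~ao and Pires \cite{GP} treated injective affine branches and linear functions $h_j$. They proved that, for almost every $(t_1,\ldots,t_p)$, the orbits that never meet the singular set accumulate on finitely many periodic orbits, and that all orbits do so if the branches are homotheties. Theorem \ref{main1} removes the restrictions on the space, on the branches and on the orbits made in these results, and it gives packing dimension zero in each case.

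We mention some further work. Br\'emont \cite{Br} proved that the itineraries of a typical injective PC of the interval are eventually periodic. For contracted rotations, Laurent and Nogueira \cite{LN} showed that the exceptional parameters have Hausdorff dimension zero, and Janson and \"Oberg \cite{JO} obtained finer estimates in terms of gauge functions, which we do not recover. Pires \cite{Pi} obtained Hausdorff dimension zero for certain maps of slope $1/b$, $b$ an integer. Bruin and Deane \cite{BD} studied conformal affine branches of the plane under translation of the branches, while Jain and Liverani \cite{JL} proved a Baire genericity theorem for piecewise injective contractions in any finite dimension.

The article \cite{GP} also contains a criterion for general families with bi-Lipschitz branches. It assumes a subexponential bound on the number of itineraries, and verifying such a bound is the main difficulty in applications. The bound can fail, since Kruglikov and Rypdal \cite{KR} found a piecewise affine contraction of positive entropy. The new point here is that zero entropy follows, for all thresholds outside $Z$, from a Sard-type theorem about invariant measures of the full shift. The geometry of the preimages of $S(f)$ plays no role.

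The Sard-type theorem is proved in Section 2. Section 3 contains a criterion for asymptotic periodicity and the proofs of Theorems \ref{main1} and \ref{main2}. In Section 4 the branches are allowed to depend analytically on a parameter, with an application to outer billiards. Section 5 gives two examples showing the limits of Theorem \ref{main1}.

Throughout, $\ubox$ is the upper box dimension. Recall that $\dim_PA$ is the infimum of $\sup_m\ubox A_m$ over all countable covers of $A$ by bounded sets $A_m$. It is stable under countable unions and satisfies $\dim_H\le\dim_P$ (see \cite[Chapter 3]{Fa}).

\section{Negligible level sets}

Let $\Sigma$ be the compact space of sequences $\alpha=\alpha_1\alpha_2\ldots$ with letters in $\{1,\ldots,n\}$, and let $\sigma$ be the left shift. We write $\alpha|k=\alpha_1\ldots\alpha_k$ and, for a word $w$ of length $|w|=k$, $[w]=\{\alpha\mid\alpha|k=w\}$. A {\it subshift} is a nonempty closed set $Y\subseteq\Sigma$ with $\sigma(Y)\subseteq Y$. Its entropy is
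$$\ent(Y)=\lim_{k\to\infty}\frac1k\log\#\{\alpha|k\mid\alpha\in Y\}.$$
By an {\it ergodic measure} we mean a $\sigma$-invariant ergodic Borel probability measure on $\Sigma$. We call a set $B\subseteq\Sigma$ {\it negligible} if
\begin{itemize}
\item[(N1)] $B$ is a null set for every ergodic measure;
\item[(N2)] $B$ meets no subshift of zero entropy.
\end{itemize}
Subsets and countable unions of negligible sets are negligible.

A family $(B_t)_{t\in\R}$ of closed subsets of $\Sigma$ is {\it thin} if there are $C\ge1$ and $0<\theta<1$ such that, for every word $w$, the set
$$T(w)=\{t\in\R\mid B_t\cap[w]\neq\emptyset\}$$
is covered by at most $C$ intervals of length at most $C\theta^{|w|}$. The basic example is the family of level sets of a H\"older function on $\Sigma$. The first step towards Theorem \ref{main1} is the following statement.

\begin{theorem}\label{sard}
If $(B_t)_{t\in\R}$ is thin, then $\{t\in\R\mid B_t\textrm{ is not negligible}\}$ has packing dimension zero.
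\end{theorem}

The treatment of (N2) is a covering argument of a known kind. It underlies the result of Mauduit and Moreira \cite{MM} that the numbers with a zero entropy expansion have Hausdorff dimension zero, which was applied to PCs in \cite{Pi}; compare also \cite{Ga2,GP}. The difficulty lies in (N1), because the measure that charges $B_t$ may change with $t$, and there are uncountably many ergodic measures. We compare all of them with a single measure $\nu$. If some ergodic measure charges $B_t$, then the cylinders of length $k$ that meet $B_t$ have a total $\nu$-mass that decays subexponentially. As $\nu$ is finite, this can happen only for subexponentially many values of $t$ at the scale $\theta^k$.

We use three classical facts, for which we refer to \cite[Chapters 4 and 8]{Wa} and \cite[Sections 4.2 and 16.8]{CT}. Below, $\ent(\mu)$ is the entropy of $\mu$, and $H_\mu(\cdot\mid\cdot)$ is the conditional entropy of the coordinates regarded as random variables.

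\begin{theorem}\label{classical}
Let $\mu$ be an ergodic measure and let $Y$ be a subshift.
\begin{itemize}
\item[(i)] $\ent(\mu)=\lim_{m\to\infty}H_\mu(\alpha_{m+1}\mid\alpha_1,\ldots,\alpha_m)=H_\mu(\alpha_1\mid\alpha_2,\alpha_3,\ldots)$.
\item[(ii)] {\rm(Shannon--McMillan--Breiman)} $-\frac1k\log\mu[\alpha|k]\to\ent(\mu)$ for $\mu$-almost every $\alpha$.
\item[(iii)] {\rm(Variational principle)} $\ent(Y)$ is the supremum of the entropies of the ergodic measures carried by $Y$.
\end{itemize}
\end{theorem}

The next lemma is well known in the theory of universal coding (see Ryabko \cite{Ry}). We include its short proof.

\begin{lemma}\label{universal}
There is a Borel probability measure $\nu$ on $\Sigma$ with the following property. For every ergodic measure $\mu$, every $\epsilon>0$ and $\mu$-almost every $\alpha$,
\begin{equation}\label{dom}
\nu[\alpha|k]\ge e^{-\epsilon k}\mu[\alpha|k]
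\end{equation}
for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Let $m\ge1$ and let $q$ assign to each word $u$ of length $m$ a probability vector $(q(i|u))_{i=1}^n$ with positive rational entries. Let $\nu_q$ be the Markov measure given by
$$\nu_q[\alpha|k]=n^{-m}\prod_{j=1}^{k-m}q(\alpha_{j+m}\,|\,\alpha_j\ldots\alpha_{j+m-1}),\qquad k\ge m.$$
There are countably many choices of $m$ and $q$. Put $\nu=\sum_qc_q\nu_q$, where the sum is over all of them, $c_q>0$ and $\sum_qc_q=1$.

Let $\mu$ be ergodic. By Birkhoff's theorem, for $\mu$-almost every $\alpha$,
$$-\frac1k\log\nu_q[\alpha|k]\longrightarrow e_q:=-\sum_{|u|=m}\sum_{i=1}^n\mu[ui]\log q(i|u).$$
If $q(i|u)$ tends to $\mu[ui]/\mu[u]$ for all $i$ and all $u$ with $\mu[u]>0$, then $e_q$ tends to $H_\mu(\alpha_{m+1}\mid\alpha_1,\ldots,\alpha_m)$. By Theorem \ref{classical}(i), we can therefore choose $m$ and $q$ with $e_q<\ent(\mu)+\epsilon$. By Theorem \ref{classical}(ii), for $\mu$-almost every $\alpha$,
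$$\lim_{k\to\infty}\frac1k\log\frac{\mu[\alpha|k]}{c_q\nu_q[\alpha|k]}=e_q-\ent(\mu)<\epsilon.$$
Since $\nu\ge c_q\nu_q$, the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{sard}}]
Fix $\epsilon>0$ and put $\epsilon'=\epsilon/\log(1/\theta)$. We use twice the following elementary remark. If, for some $C'$ and all $k$ in an infinite arithmetic progression, a set $A\subseteq\R$ is covered by at most $C'e^{\epsilon k}$ intervals of length at most $C'\theta^k$, then $\ubox A\le\epsilon'$.

With $\nu$ as in Lemma \ref{universal}, define for integers $k,M\ge1$
$$m_k(t)=\sum_{|w|=k,\ t\in T(w)}\nu[w],\qquad
A_M=\Big\{t\in\R\ \Big|\ m_k(t)\ge\frac{e^{-\epsilon k}}{M}\textrm{ for all }k\ge M\Big\}.$$

\medskip
\noindent Claim A. If $B_t$ fails (N1), then $t\in A_M$ for some $M$.

Let $\mu$ be an ergodic measure with $\mu(B_t)>0$. Let $G_M$ be the set of $\alpha$ that satisfy \eqref{dom} for all $k\ge M$. These sets increase to a set of full $\mu$-measure, so $\mu(B_t\cap G_M)\ge1/M$ for some $M$. Let $k\ge M$. If $|w|=k$ and $[w]$ meets $B_t\cap G_M$, then $t\in T(w)$ and $\nu[w]\ge e^{-\epsilon k}\mu[w]$. Summing over these words gives
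$$m_k(t)\ge e^{-\epsilon k}\mu(B_t\cap G_M)\ge e^{-\epsilon k}/M.$$

\medskip
\noindent Claim B. $\ubox A_M\le\epsilon'$ for every $M$.

Let $k\ge M$ and let $F\subseteq A_M$ be a finite set whose points are at mutual distances greater than $C\theta^k$. By thinness, $\#(F\cap T(w))\le C$ whenever $|w|=k$. Hence
$$\#F\cdot\frac{e^{-\epsilon k}}{M}\le\sum_{t\in F}m_k(t)=\sum_{|w|=k}\nu[w]\,\#(F\cap T(w))\le C.$$
Taking $F$ of maximal cardinality, we see that $A_M$ is covered by at most $CMe^{\epsilon k}$ intervals of length $2C\theta^k$. The remark above gives Claim B.

\medskip
\noindent Claim C. The set of $t$ for which $B_t$ fails (N2) has packing dimension at most $\epsilon'$.

Let $\ell\ge1$ and let $W$ be a set of at most $e^{\epsilon\ell}$ words of length $\ell$. Let $A_W$ be the set of $t$ such that $B_t$ contains an infinite concatenation of words of $W$. For $k=j\ell$, the set $A_W$ is covered by the sets $T(w)$, where $w$ runs over the at most $e^{\epsilon k}$ concatenations of $j$ words of $W$. Thus $\ubox A_W\le\epsilon'$, and there are only countably many sets $A_W$.

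Suppose that $B_t$ meets a subshift $Y$ of zero entropy. For large $\ell$, the set $W=\{\alpha|\ell\mid\alpha\in Y\}$ has at most $e^{\epsilon\ell}$ elements. Every point of $Y$ is a concatenation of words of $W$, because $\sigma(Y)\subseteq Y$. So $t\in A_W$, and Claim C follows.

\medskip
By Claims A, B and C, the set of $t$ for which $B_t$ is not negligible has packing dimension at most $\epsilon'$. This set does not depend on $\epsilon$, so its packing dimension is zero.
\end{proof}

\section{Stable periodic orbits}

Let $\phi_1,\ldots,\phi_n:X\to X$ be $\kappa$-Lipschitz. Fix $o\in X$ and put $R=\max_id(\phi_i(o),o)/(1-\kappa)$, so that
\begin{equation}\label{trap}
d(\phi_i(x),o)-R\le\kappa\,\big(d(x,o)-R\big)\quad\textrm{for all }x\in X\textrm{ and }1\le i\le n.
\end{equation}
Let $K$ be the closed ball of centre $o$ and radius $R+1$, and let $L=2R+2$. By \eqref{trap}, $\phi_i(K)\subseteq K$, and every orbit of a PC with these branches enters $K$.

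For a word $w=w_1\ldots w_k$ put $\phi_w=\phi_{w_1}\circ\cdots\circ\phi_{w_k}$. Given $\alpha\in\Sigma$, the closures of the sets $\phi_{\alpha|k}(K)$ are nested and have diameter at most $L\kappa^k$. They therefore have a single common point $\pi(\alpha)$. The {\it coding map} $\pi:\Sigma\to K$ satisfies $\pi(i\alpha)=\phi_i(\pi(\alpha))$ and
\begin{equation}\label{coding}
d\big(\pi(\alpha),\phi_w(x)\big)\le L\kappa^{|w|},\quad d\big(\pi(\alpha),\pi(\beta)\big)\le L\kappa^{|w|}\quad\textrm{for }\alpha,\beta\in[w],\ x\in K.
\end{equation}

Let $f$ be a PC with these branches and partition $X_1,\ldots,X_n$. A point $x\in K$ {\it realises} the word $w=w_1\ldots w_k$ if $f^{k-j}(x)\in X_{w_j}$ for $1\le j\le k$. Thus $w$ is the beginning of the itinerary of $x$ read backwards, and $f^k(x)=\phi_w(x)$. A word is {\it admissible} if some point of $K$ realises it. Let
$$\Sigma_f=\{\alpha\in\Sigma\mid\alpha|k\textrm{ is admissible for every }k\ge1\}.$$

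\begin{lemma}\label{criterion}
If the set $B=\Sigma_f\cap\pi^{-1}(S(f))$ is negligible, then $f$ is stably asymptotically periodic.
\end{lemma}

The heart of the proof is Claim E, which shows that $B$ is in fact empty. Claims F and G are a version of the known principle that a PC whose attractor avoids the singular set is asymptotically periodic (see Catsigeras, Guiraud, Meyroneinc and Ugalde \cite{CGMU}, and \cite{GP}). We prove them because our setting is more general.

\begin{proof}
We divide the argument into four claims.

\medskip
\noindent Claim D. $\Sigma_f$ is a subshift and $\sigma(\Sigma_f)=\Sigma_f$. If $i\alpha\in\Sigma_f$, then $\pi(\alpha)\in\overline{X_i}$. If in addition $\alpha\notin B$, then $\pi(\alpha)\in\inter X_i$.

Suppose that $x$ realises $w_1\ldots w_k$. Then $x$ realises $w_2\ldots w_k$, and $f(x)$ realises $w_1\ldots w_{k-1}$. So subwords of admissible words are admissible. There are admissible words of every length, hence $\Sigma_f\neq\emptyset$ by compactness, and $\Sigma_f$ is a subshift. The point $x$ also realises $iw_1\ldots w_k$, where $f^k(x)\in X_i$. Given $\alpha\in\Sigma_f$, there is therefore a letter $i$ such that $i(\alpha|k)$ is admissible for infinitely many $k$, and then $i\alpha\in\Sigma_f$. This gives $\sigma(\Sigma_f)=\Sigma_f$.

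Now let $i\alpha\in\Sigma_f$ and let $y_k$ realise $i(\alpha|k)$. The points $\phi_{\alpha|k}(y_k)=f^k(y_k)$ lie in $X_i$, and they converge to $\pi(\alpha)$ by \eqref{coding}. So $\pi(\alpha)\in\overline{X_i}$. If $\alpha\notin B$, then $\pi(\alpha)\notin\partial X_i$, which gives the last assertion.

\medskip
\noindent Claim E. $\ent(\Sigma_f)=0$ and $B=\emptyset$.

Let $\mu$ be an ergodic measure carried by $\Sigma_f$. By (N1) and invariance, $\sigma\alpha\notin B$ for $\mu$-almost every $\alpha\in\Sigma_f$. For such $\alpha$, Claim D shows that $\alpha_1$ is the unique letter $i$ with $\pi(\sigma\alpha)\in\inter X_i$. Thus $\alpha_1$ agrees $\mu$-almost everywhere with a Borel function of $(\alpha_2,\alpha_3,\ldots)$, and $\ent(\mu)=0$ by Theorem \ref{classical}(i). By Theorem \ref{classical}(iii), $\ent(\Sigma_f)=0$. Now (N2) says that $B$ does not meet $\Sigma_f$. As $B\subseteq\Sigma_f$, it is empty.

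\medskip
\noindent Claim F. The set $\Lambda=\pi(\Sigma_f)$ is a union of finitely many stable periodic orbits $\gamma_1,\ldots,\gamma_r$.

By Claims D and E, $f(\pi(\sigma\alpha))=\phi_{\alpha_1}(\pi(\sigma\alpha))=\pi(\alpha)$ for all $\alpha\in\Sigma_f$. Since $\sigma(\Sigma_f)=\Sigma_f$, we get $f(\Lambda)=\Lambda$. The set $\Lambda$ is compact and disjoint from $S(f)$, so it is covered by the open sets $\inter X_i$. Hence there is $\delta>0$ such that each open ball of radius $\delta$ centred in $\Lambda$ lies in a single piece $X_i$. By induction on $k$,
\begin{equation}\label{shadow}
d\big(f^k(x),f^k(y)\big)\le\kappa^kd(x,y)\quad\textrm{whenever }y\in\Lambda,\ d(x,y)<\delta,\ k\ge0.
\end{equation}
Cover $\Lambda$ by finitely many of these balls, say $m$. By \eqref{shadow}, $\Lambda=f^k(\Lambda)$ is covered by $m$ balls of radius $\kappa^k\delta$ for every $k$. So $\Lambda$ has at most $m$ points. The map $f$ permutes them, which gives Claim F.

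\medskip
\noindent Claim G. There is $N\ge1$ with the following property. For each admissible word $w$ of length $N$ there is $1\le\ell\le r$ such that $\omega(z)=\gamma_\ell$ for all $z\in\phi_w(K)$.

Choose $k\ge1$ with $L\kappa^k<\delta$. By compactness, a word of length $k$ that is a prefix of arbitrarily long admissible words is a prefix of a point of $\Sigma_f$. There are finitely many words of length $k$. Hence there is $N\ge k$ such that every admissible word $w$ of length $N$ begins with $\alpha|k$ for some $\alpha\in\Sigma_f$. If $z\in\phi_w(K)\subseteq\phi_{\alpha|k}(K)$, then $d(z,\pi(\alpha))<\delta$ by \eqref{coding}. By \eqref{shadow}, $\omega(z)$ is the periodic orbit of $\pi(\alpha)$.

\medskip
Finally, every orbit contains a point $x\in K$, and $f^N(x)\in\phi_w(K)$ for the word $w$ of length $N$ realised by $x$. The lemma thus follows from Claims F and G.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
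Choose $c,\eta>0$ such that $|h_j(x)-h_j(y)|\le c\,d(x,y)^\eta$ for all $x,y\in K$ and $1\le j\le p$. Let $B^j_t=(h_j\circ\pi)^{-1}(t)$. For the family $(B^j_t)_{t\in\R}$ we have $T(w)=h_j(\pi([w]))$, which by \eqref{coding} has diameter at most $cL^\eta\kappa^{\eta|w|}$. So each of these $p$ families is thin.

Let $Z$ be the set of $t$ such that $B^j_t$ is not negligible for some $j$. By Theorem \ref{sard}, $\dim_PZ=0$. If $t_1,\ldots,t_p\notin Z$ and $f$ satisfies \eqref{level}, then $\pi^{-1}(S(f))$ is contained in the negligible set $\bigcup_{j=1}^pB^j_{t_j}$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
Take $X=[0,1]$, $p=n-1$ and $h_j(x)=x$, and let $Z$ be the set just constructed. Here $K=[0,1]$. We extend $f=f_{x_1,\ldots,x_{n-1}}$ to $X$ by taking $X_i=I_i$ for $i<n$ and $X_n=I_n\cup\{1\}$. Then $S(f)=\{x_1,\ldots,x_{n-1}\}$. The extension creates no periodic orbit, since the branches take values in $(0,1)$. Assume that $x_1,\ldots,x_{n-1}\notin Z$. Then $f$ is stably asymptotically periodic, and Claims F and G hold.

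It remains to bound $r$ and to compute the dimension of $E$. The bound was proved in \cite{NPR2} for almost every parameter, whereas we need it for all the parameters under consideration. As in that article, we look at the two sides of each discontinuity.

\medskip
\noindent Claim H. $r\le n$.

For $c=(c_1,\ldots,c_r)\in\R^r$, define $u_c:[0,1]\to\R$ by $u_c(x)=c_\ell$ if $\omega(x)=\gamma_\ell$. Clearly $u_c\circ f=u_c$. The $n-1$ linear equations
$$u_c\big(\phi_i(x_i)\big)=u_c\big(\phi_{i+1}(x_i)\big),\qquad 1\le i\le n-1,$$
define a subspace $V\subseteq\R^r$ with $\dim V\ge r-(n-1)$. Let $c\in V$. As $f(x_i)$ is either $\phi_i(x_i)$ or $\phi_{i+1}(x_i)$, we have
\begin{equation}\label{inv}
u_c(\phi_i(x))=u_c(x)\quad\textrm{for all }x\in\overline{X_i}\textrm{ and }1\le i\le n.
\end{equation}
Let $w$ be an admissible word of length $N$, and let $F_w$ be the closure of the set of points that realise it. By continuity of the branches, every $x\in F_w$ satisfies $x\in\overline{X_{w_N}}$ and $\phi_{w_{j+1}\ldots w_N}(x)\in\overline{X_{w_j}}$ for $1\le j<N$. Applying \eqref{inv} $N$ times gives $u_c(x)=u_c(\phi_w(x))$. By Claim G, $u_c$ is constant on $F_w$.

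The finitely many closed sets $F_w$ cover the connected space $[0,1]$. So $u_c$ is constant, that is, $c_1=\cdots=c_r$. Therefore $\dim V\le1$, and Claim H follows.

\medskip
We have shown that $E$ is contained in the union of the $n-1$ sets $\{x_i\in Z\}$. For bounded $A\subseteq\R$ we have $\ubox(A\times[0,1]^{n-2})\le\ubox A+n-2$, hence $\dim_PE\le n-2$. Conversely, let $y\in(0,1)$ be the fixed point of $\phi_1$. If $x_1=y$ and $I_1=[0,y]$, then $\omega(y)=\{y\}$ is a periodic orbit that is not stable. So $E$ contains $\Omega\cap\{x_1=y\}$, a nonempty open subset of a hyperplane of $\R^{n-1}$, and $\dim_HE\ge n-2$.
\end{proof}

\section{Analytic families}

Lemma \ref{criterion} concerns one map at a time, so it can also be used when the branches vary. Let $X\subseteq\R^q$ be a nonempty closed convex set with the Euclidean metric, and let $J$ be an open interval. Let $\phi_1,\ldots,\phi_n:J\times X\to X$ and $h:J\times X\to\R$ be restrictions of real-analytic maps defined on a neighbourhood of $J\times X$ in $\R\times\R^q$. Assume that $\sup_{x\in X}\Vert D_x\phi_i(s,x)\Vert<1$ for all $s$ and $i$. Let $\pi_s$ be the coding map of the branches $\phi_i(s,\cdot)$, and put
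$$g_\alpha(s)=h\big(s,\pi_s(\alpha)\big),\qquad\Sigma^0=\{\alpha\in\Sigma\mid g_\alpha\textrm{ vanishes identically on }J\}.$$

\begin{theorem}\label{analytic}
There is a set $Z\subseteq J$ with $\dim_PZ=0$ for which the following holds. Let $s\in J\setminus Z$ and let $f$ be a PC with branches $\phi_1(s,\cdot),\ldots,\phi_n(s,\cdot)$. If $h(s,\cdot)$ vanishes on $S(f)$ and $\Sigma_f\cap\Sigma^0=\emptyset$, then $f$ is stably asymptotically periodic.
\end{theorem}

\begin{proof}
We show that, away from $\Sigma^0$, the zeros of the functions $g_\alpha$ locally define thin families.

\medskip
\noindent Claim I. Every $s_0\in J$ is the centre of an open disc $\Delta\subseteq\mathbb{C}$ to which all the functions $g_\alpha$ extend holomorphically. Moreover, there are $C_0>0$ and $0<\kappa_0<1$ such that $|g_\alpha-g_\beta|\le C_0\kappa_0^k$ on $\Delta$ whenever $\alpha|k=\beta|k$.

Let $K\subseteq X$ be the ball associated in Section 3 with the branches $\phi_i(s_0,\cdot)$. It is compact and convex, and so is its closed $\eta$-neighbourhood $K_\eta$ in $\mathbb{C}^q$. If $\eta>0$ and $\Delta$ are small, then the maps $\phi_i$ and $h$ extend holomorphically to a neighbourhood of $\overline\Delta\times K_\eta$, with $\Vert D_x\phi_i\Vert\le\kappa_0$ for some $0<\kappa_0<1$. Shrink $\Delta$ so that $\Delta\cap\R\subseteq J$ and
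$$|\phi_i(s,x)-\phi_i(s_0,x)|\le(1-\kappa_0)\eta\quad\textrm{for all }s\in\Delta,\ x\in K.$$
For $s\in\Delta$, each $\phi_i(s,\cdot)$ is then a $\kappa_0$-Lipschitz map of $K_\eta$ into itself. The image of $o$ under the composition indexed by $\alpha|k$ is holomorphic in $s$, and it converges uniformly on $\Delta$ as $k\to\infty$. The limit is a holomorphic extension of $s\mapsto\pi_s(\alpha)$ with values in $K_\eta$. It satisfies $|\pi_s(\alpha)-\pi_s(\beta)|\le\kappa_0^k\operatorname{diam}K_\eta$ if $\alpha|k=\beta|k$. Since $h$ is Lipschitz on $\overline\Delta\times K_\eta$, Claim I follows.

\medskip
\noindent Claim J. Let $s_0\in J$ and $\alpha^0\notin\Sigma^0$. There are an open interval $J_0\subseteq J$ containing $s_0$ and a cylinder $[u]$ containing $\alpha^0$ such that the following family is thin: $B_s=\{\alpha\in[u]\mid g_\alpha(s)=0\}$ for $s\in J_0$, and $B_s=\emptyset$ for $s\notin J_0$.

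By Claim I, the sets $B_s$ are closed and $g_{\alpha^0}$ is real-analytic on $J$. Hence $g_{\alpha^0}$ does not vanish identically on $\Delta$. Choose $c>0$ and a closed disc $\Delta_0\subseteq\Delta$, of centre $s_0$ and radius $a>0$, with $|g_{\alpha^0}|\ge2c$ on $\partial\Delta_0$. Let $m$ be the number of zeros of $g_{\alpha^0}$ in $\Delta_0$, counted with multiplicity. Put $J_0=(s_0-a,s_0+a)$, and let $u$ be a prefix of $\alpha^0$ with $C_0\kappa_0^{|u|}\le c$.

Let $\alpha\in[u]$. Then $|g_\alpha|\ge c$ on $\partial\Delta_0$, and by Rouch\'e's theorem $g_\alpha$ has exactly $m$ zeros $z_1,\ldots,z_m$ in $\Delta_0$. If $m=0$, all the sets $B_s$ are empty, so assume $m\ge1$. The minimum modulus principle, applied to $g_\alpha(s)/\prod_\ell(s-z_\ell)$, gives
\begin{equation}\label{minmod}
|g_\alpha(s)|\ge c\prod_{\ell=1}^m\frac{|s-z_\ell|}{2a}\quad\textrm{for all }s\in\Delta_0.
\end{equation}
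Let $w$ be a word of length $k$ with $T(w)\neq\emptyset$, and fix $\alpha\in[w]\cap[u]$. If $s\in T(w)$, then $g_\beta(s)=0$ for some $\beta\in[w]$, so $|g_\alpha(s)|\le C_0\kappa_0^k$. By \eqref{minmod}, $s$ is within $2a(C_0/c)^{1/m}\kappa_0^{k/m}$ of one of the $m$ zeros of $g_\alpha$. The family is therefore thin, with $\theta=\kappa_0^{1/m}$.

\medskip
Countably many of the open sets $J_0\times[u]$ given by Claim J cover $J\times(\Sigma\setminus\Sigma^0)$. Let $Z$ be the union of the corresponding exceptional sets of Theorem \ref{sard}, so that $\dim_PZ=0$. For $s\in J\setminus Z$, the set $\{\alpha\notin\Sigma^0\mid g_\alpha(s)=0\}$ is negligible. If $f$ is as in the statement, this set contains $\Sigma_f\cap\pi_s^{-1}(S(f))$, and Lemma \ref{criterion} applies.
\end{proof}

Let $P$ be a convex polygon with consecutive vertices $v_1,\ldots,v_m$, $m\ge3$, no three of them collinear. For $1\le i\le m$ let
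$$C_i=\{z\in\R^2\mid\det(v_i-z,v_j-v_i)>0\textrm{ for all }j\neq i\}.$$
These sets are pairwise disjoint open cones, and $\partial C_i$ lies on the lines of the two sides of $P$ at $v_i$. The {\it outer billiard with contraction} $\lambda\in(0,1)$ is the map $F_\lambda$ defined on $\bigcup_iC_i$ by $F_\lambda(z)=v_i+\lambda(v_i-z)$ for $z\in C_i$. Gaiv\~ao \cite{Ga1} proved that it is asymptotically periodic for almost every pair $(P,\lambda)$. We can now fix the polygon arbitrarily; it may be regular, for example.

\begin{corollary}\label{billiard}
For every convex polygon $P$ and every $\lambda\in(0,1)$ outside a set of packing dimension zero depending on $P$, the map $F_\lambda$ has finitely many periodic orbits, and $\omega(z)$ is one of them for every $z$ at which all the iterates of $F_\lambda$ are defined.
\end{corollary}

\begin{proof}
Let $\ell_i$ be a nonzero affine function vanishing at $v_i$ and $v_{i+1}$, where $v_{m+1}=v_1$. Let $h=\ell_1\cdots\ell_m$ and choose $z_0$ with $h(z_0)\neq0$. Take $X=\R^2$, $J=(0,1)$ and $n=m+1$. For $i\le m$ put $X_i=C_i$ and $\phi_i(\lambda,z)=(1+\lambda)v_i-\lambda z$. Put $X_n=\R^2\setminus\bigcup_iC_i$ and $\phi_n(\lambda,z)=z_0$. For each $\lambda$ this defines a PC $f$ that extends $F_\lambda$, and $h$ vanishes on $S(f)$. We check that $\Sigma_f\cap\Sigma^0=\emptyset$.

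Let $\alpha\in\Sigma^0$. Suppose that $\alpha$ contains the letter $n$. Then $g_\alpha$ is a polynomial. Its value at $-1$ is $h(z_0)\neq0$, because $\phi_i(-1,\cdot)$ is the identity for $i\le m$. This contradicts $\alpha\in\Sigma^0$. So the letter $n$ does not occur, and
$$\ell_i\big(\pi_s(\alpha)\big)=(1+s)\sum_{k\ge1}(-s)^{k-1}\ell_i(v_{\alpha_k}),\qquad s\in J,\ 1\le i\le m.$$
One of these analytic functions vanishes identically. Hence $\alpha$ uses only the letters $i$ and $j$ of two adjacent vertices.

Suppose that also $\alpha\in\Sigma_f$. As $F_\lambda(C_i)\cap C_i=\emptyset$, the word $ii$ is not admissible, and neither is $jj$. So $\alpha$ alternates, and both $ijij\ldots$ and $jiji\ldots$ belong to $\Sigma_f$. Place the origin so that $v_j=-v_i$, and let $b=(1+\lambda)/(1-\lambda)$. Then $\pi_\lambda(ijij\ldots)=bv_i$ and $\pi_\lambda(jiji\ldots)=-bv_i$. By Claim D, $-bv_i\in\overline{C_i}$ and $bv_i\in\overline{C_j}$. For any third vertex $v$, these inclusions give $(1+b)\det(v_i,v)\ge0$ and $-(1+b)\det(v_i,v)\ge0$. Thus $v$, $v_i$ and $v_j$ are collinear, a contradiction.

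By Theorem \ref{analytic}, $f$ is stably asymptotically periodic for all $\lambda$ outside a set of packing dimension zero. If the orbit of $z$ stays in $\bigcup_iC_i$, then $\omega(z)$ lies in $\bigcup_i\overline{C_i}$ and avoids $S(f)$. It is therefore a periodic orbit of $F_\lambda$. Every periodic orbit of $F_\lambda$ is one of $f$, so there are finitely many.
\end{proof}

\section{Final Remarks}

We close with two examples. In both, $X=[0,1]$, $\phi_1(x)=(x+3)/5$ and $\phi_2(x)=(x+1)/5$. These branches satisfy the hypotheses of \cite{NPR1}. The first example is the classical construction from irrational rotations (compare \cite{JO,LN}).

\begin{example}\label{ex1}
The set $Z$ in Theorems \ref{main1} and \ref{main2} cannot in general be taken countable.
\end{example}

\noindent
Let $\rho\in(0,1)$ be irrational and let $R_\rho$ be the rotation of $[0,1)$ by $\rho$. Put $e=3$ on $[0,1-\rho)$ and $e=1$ on $[1-\rho,1)$, and define
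$$\psi(y)=\sum_{k\ge1}e\big(R_\rho^{-k}(y)\big)5^{-k},\quad\textrm{so that}\quad\psi\big(R_\rho(y)\big)=\frac{\psi(y)+e(y)}{5}.$$
The map $R_\rho^{-1}$ is a translation on $[0,\rho)$ and on $[\rho,1)$, where $e\circ R_\rho^{-1}$ equals $1$ and $3$ respectively. If $y<y'$, their backward iterates keep their order and their distance until they fall into different intervals, which happens by minimality. At the first place where the base $5$ expansions of $\psi(y)$ and $\psi(y')$ differ, the digits are thus $1$ and $3$. So $\psi$ is strictly increasing.

Take $x_1=\psi(1-\rho)$ and $I_1=[0,x_1)$. Then $f_{x_1}\circ\psi=\psi\circ R_\rho$. The set $\omega(\psi(0))$ meets $[\psi(a),\psi(b)]$ for all $0\le a<b<1$, so it is infinite, and $f_{x_1}$ is not asymptotically periodic. The digit $1$ has frequency $\rho$ in the expansion of $x_1$. Hence uncountably many values of $x_1$ arise in this way.

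\begin{example}\label{ex2}
If the functions $h_j$ are only assumed continuous, Theorem \ref{main1} fails, even with ``Lebesgue measure zero'' in place of ``packing dimension zero''.
\end{example}

\noindent
For $t\in[0,1]$, let $Y_t$ be the set of $\alpha\in\Sigma$ such that, for every $k$, the number of letters $2$ in each subword of length $k$ differs from $kt$ by at most $1$. The sets $Y_t$ are pairwise disjoint, and $\{(t,\alpha)\mid\alpha\in Y_t\}$ is compact. So $t$ is a continuous function of $\alpha$ on the compact set $\bigcup_tY_t$. Here $\pi$ is a homeomorphism onto its image. By Tietze's theorem, there is a continuous function $h:[0,1]\to\R$ with $h=t$ on $\pi(Y_t)$ for every $t$.

Let $\rho$ and $\psi$ be as in Example \ref{ex1}. Exactly $\lfloor y+k\rho\rfloor$ of the points $y,R_\rho(y),\ldots,R_\rho^{k-1}(y)$ lie in $[1-\rho,1)$, hence $\psi([0,1))\subseteq\pi(Y_\rho)$. Let $f$ be the PC with $X_2=\psi([1-\rho,1))$ and $X_1=[0,1]\setminus X_2$. Then $S(f)\subseteq\overline{X_2}\subseteq h^{-1}(\rho)$. Again $f\circ\psi=\psi\circ R_\rho$, so $f$ is not asymptotically periodic. For this $h$, the set $Z$ would have to contain every irrational number of $(0,1)$.

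\end{document}
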